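\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\KA}{\mathcal{K}_A}
\newcommand{\D}{\mathcal{D}^{1,2}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Degenerate critical elliptic equations]
{A short proof of compactness and existence for degenerate critical elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{critical exponents, Caffarelli-Kohn-Nirenberg inequality, Pohozaev identity, Leray-Schauder degree}
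\subjclass{35J70, 35B33, 35B45}

\begin{abstract}
We give a short proof of the compactness and existence theorems of Felli and Schneider for critical equations of Caffarelli-Kohn-Nirenberg type. On the cylinder, the Pohozaev identity yields a first order differential inequality for the spherical average of a solution, and this inequality replaces the local blow-up analysis. Existence follows from a homotopy to a problem with exactly one solution. The argument also removes the assumption $p>3$ from the existence theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge3$ and let $K$ be a positive function on $\R^N$. We study the problem
\begin{equation}\label{eq:v}
-\dv(|x|^{-2\alpha}\nabla v)-\frac{\lambda}{|x|^{2(1+\alpha)}}\,v
=K(x)\frac{v^{p-1}}{|x|^{\beta p}},\qquad v\ge0,\quad v\in\D_\alpha(\R^N)\setminus\{0\},
\end{equation}
with parameters
\begin{gather}
\alpha<\frac{N-2}2,\qquad \alpha\le\beta<\alpha+1,\label{eq:par1}\\
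\lambda<\Big(\frac{N-2-2\alpha}2\Big)^2,\qquad p=\frac{2N}{N-2(1+\alpha-\beta)}.\label{eq:par2}
\end{gather}
Here $\D_\alpha(\R^N)$ is the completion of $C_0^\infty(\R^N)$ in the norm $\||x|^{-\alpha}\nabla v\|_{L^2}$, and $p$ is the critical exponent of the Caffarelli-Kohn-Nirenberg inequality \cite{CKN}. Put
\[
m:=\sqrt{\Big(\frac{N-2-2\alpha}2\Big)^2-\lambda},\qquad a:=\frac{N-2}2-m,\qquad \tilde K(x):=K(x/|x|^2),
\]
and let $E$ be the space of all $u\in\D_a(\R^N)\cap C^0(\R^N)$ for which
\[
\|u\|_E:=\|u\|_{\D_a(\R^N)}+\sup_{x\in\R^N}(1+|x|^{N-2-2a})|u(x)|
\]
is finite. For constant $K$ the problem is invariant under dilations, and no a-priori bound in $E$ is possible. Felli and Schneider \cite[Theorem 1.1]{FS} showed that a second order condition on $K$ at $0$ and at $\infty$ restores such a bound.

\begin{theorem}[Compactness]\label{t:comp}
Assume \eqref{eq:par1}, \eqref{eq:par2} and
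\begin{equation}\label{eq:hyp}
\lambda\ge-\alpha(N-2-\alpha),\qquad \lambda>\Big(\frac{N-2-2\alpha}2\Big)^2-1,\qquad \beta>\alpha,\qquad p>\frac2m.
\end{equation}
Let $K,\tilde K\in C^2(\R^N)$ satisfy $\inf K>0$ and
\begin{equation}\label{eq:K}
\nabla K(0)=\nabla\tilde K(0)=0,\qquad \Delta K(0)\ne0,\qquad \Delta\tilde K(0)\ne0.
\end{equation}
Then there is $C_K>0$ with the following property. If $t\in(0,1]$ and $v$ solves \eqref{eq:v} with $K$ replaced by $1+t(K-1)$, then $u:=|x|^{a-\alpha}v$ belongs to $E$, and
\begin{equation}\label{eq:bound}
\|u\|_E<C_K,\qquad C_K^{-1}<(1+|x|^{N-2-2a})\,u(x)<C_K\quad\text{in }\R^N\setminus\{0\}.
\end{equation}
\end{theorem}

In terms of $m$ and $p$, the assumptions on the parameters give
\begin{equation}\label{eq:mp}
0<m\le\frac{N-2}2,\qquad m<1,\qquad \frac2m<p<2^*=\frac{2N}{N-2}.
\end{equation}
The proof in \cite{FS} follows the blow-up analysis of Li \cite{Li}. It selects the blow-up points, shows that they are isolated, then that they are simple, then that there is only one, and finally excludes the last one. Along the way it needs regularity theory, a Harnack inequality and a B\^ocher theorem for degenerate operators.

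We use none of these steps. In cylindrical variables the equation is uniformly elliptic and subcritical, and we show that the spherical average $y(s)$ of any solution satisfies
\begin{equation}\label{eq:key0}
0\le m^2y^2-(y')^2\le Cy^q\quad\text{on }\R,\qquad q:=1+\frac1m>2.
\end{equation}
The reason is that $y$ cannot grow faster than $e^{m|s|}$, whereas the gradient of the coefficient decays like $e^{-2|s|}$, and $qm<2$. By \eqref{eq:key0}, $y$ has no critical points at small heights and decays at the sharp rate. It follows that every solution is a single bump. The sign of $\Delta K(0)$ and of $\Delta\tilde K(0)$ then keeps this bump away from the ends of the cylinder.

The single bump estimate is uniform over a convex class of coefficients. We may therefore deform $K$ into a coefficient which depends on the solution and for which the problem can be solved explicitly. This gives the second result.

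\begin{theorem}[Existence]\label{t:ex}
In addition to the assumptions of Theorem \ref{t:comp}, let
\[
\sgn\Delta K(0)+\sgn\Delta\tilde K(0)\ne0.
\]
Then \eqref{eq:v} has a positive solution $v$, and $u=|x|^{a-\alpha}v$ satisfies \eqref{eq:bound}.
\end{theorem}

In \cite[Theorem 1.2]{FS} this is proved for $p>3$, by a finite dimensional reduction based on \cite{FS1}. That restriction rules out every dimension $N\ge6$, and it is not needed here.

Several of our ingredients come from earlier work. The cylindrical form of the problem is taken from Catrina and Wang \cite{CW}. Comparing the Pohozaev integral with the square of the spherical average is a known device in the study of isolated singularities; see \cite{KMPS,ChenLin,Marques} and, recently, \cite{HJWXZ}. Inequality \eqref{eq:key0} is a global and uniform version of this comparison. The second moment computation in Lemma \ref{l:sign} is the one which concludes the argument of \cite{FS}. The homotopy of Section \ref{s:deg} is modelled on the use of the Kazdan-Warner identity \cite{KW} to remove Lagrange multipliers, as in \cite{CY,Li}.

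Besides standard elliptic estimates \cite{GT} and degree theory \cite{De}, we rely on two Liouville theorems, both of which are also used in \cite{FS}. The first, due to Gidas and Spruck \cite{GS1}, states that $-\Delta U=U^{p-1}$ has no positive solution in $C^2(\R^N)$ if $2<p<2^*$. The second is the classification of Chou and Chu \cite{CC} for constant $K$; see \cite{DEL,CMR} for the case $a<0$. We need it without an energy assumption, and we include a proof.

Section \ref{s:poho} transfers the problem to the cylinder and derives the Pohozaev identity. Section \ref{s:av} proves \eqref{eq:key0}. Theorems \ref{t:comp} and \ref{t:ex} are proved in Sections \ref{s:apriori} and \ref{s:deg}, and the Appendix contains the classification. The assumptions of Theorem \ref{t:comp} are in force throughout.

\section{A Pohozaev-type identity}\label{s:poho}

Let $\Cy=\R\times\Sp$, with points $(s,\theta)$ and with $d\theta$ normalized to have total mass one. Set $L:=-\Delta_\Cy+m^2$ and
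\[
w(s,\theta):=e^{\frac{N-2-2\alpha}2s}\,v(e^s\theta)=e^{ms}u(e^s\theta),\qquad \hat K(s,\theta):=K(e^s\theta).
\]
By \cite[Proposition 2.2]{CW}, the maps $v\mapsto w$ and $u\mapsto w$ are isomorphisms of $\D_\alpha(\R^N)$ and $\D_a(\R^N)$ onto $H^1(\Cy)$. A direct computation turns \eqref{eq:v} into $Lw=\hat Kw^{p-1}$ and gives
\begin{equation}\label{eq:dict}
\|u\|^2_{\D_a(\R^N)}=|\Sp|\int_\Cy\big(|\nabla w|^2+m^2w^2\big),\qquad (1+|x|^{N-2-2a})\,u=2\cosh(ms)\,w.
\end{equation}

For $A\ge2$ let $\KA$ be the convex set of all $k\in C^1(\Cy)$ such that
\[
A^{-1}\le k\le A,\qquad |\nabla k|\le Ae^{-2|s|}.
\]
We have $|\nabla\hat K|=|x||\nabla K(x)|$ and $\hat K(-s,\theta)=\tilde K(e^s\theta)$. By \eqref{eq:K} we can therefore fix $A$ with $\hat K\in\KA$. Then $1+t(\hat K-1)\in\KA$ for all $t\in[0,1]$.

\begin{definition}
A \emph{solution} is a nonnegative $w\in H^1(\Cy)\setminus\{0\}$ which satisfies
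\begin{equation}\label{eq:w}
Lw=kw^{p-1}
\end{equation}
weakly for some $k\in\KA$. Its \emph{spherical average} is $y(s):=\int_{\Sp}w(s,\theta)\,d\theta$.
\end{definition}

The set of solutions is invariant under the reflection $s\mapsto-s$. Since $p<2^*$, the usual bootstrap on the slabs $[s-1,s+1]\times\Sp$ shows that a solution is of class $C^2$ and tends to $0$ uniformly as $|s|\to\infty$. It is positive by the strong maximum principle. The letter $C$ denotes positive constants which depend only on $N,m,p,A$.

\begin{proposition}\label{p:poho}
For a solution $w$ define
\[
H(s):=\int_{\Sp}\Big(w_s^2-|\nabla_\theta w|^2-m^2w^2+\frac2p\,kw^p\Big)\,d\theta.
\]
Then $H'(s)=\frac2p\int_{\Sp}k_sw^p\,d\theta$ and $H(\pm\infty)=0$. In particular
\begin{equation}\label{eq:poho}
\int_\Cy k_s\,w^p=0.
\end{equation}
\end{proposition}

\begin{proof}
Differentiating and integrating by parts on $\Sp$, we find
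\[
H'=\int_{\Sp}\Big(2w_s\,(kw^{p-1}-Lw)+\frac2p\,k_sw^p\Big)\,d\theta=\frac2p\int_{\Sp}k_sw^p\,d\theta.
\]
Both $H$ and $H'$ are integrable on $\R$, so $H(\pm\infty)=0$.
\end{proof}

\section{Analysis of the spherical average}\label{s:av}

\begin{lemma}\label{l:harnack}
Every solution satisfies
\[
w\le C,\qquad C^{-1}y(s)\le w(s,\theta)\le Cy(s),\qquad |\nabla w(s,\theta)|\le Cy(s).
\]
\end{lemma}

\begin{proof}
The first bound follows by the rescaling argument of \cite{GS2}. Suppose that solutions $w_n$ have maxima $M_n=w_n(P_n)\to\infty$. The functions
\[
\xi\mapsto M_n^{-1}w_n\big(\exp_{P_n}(M_n^{-(p-2)/2}\xi)\big)
\]
take values in $[0,1]$, and the coefficients $k_n$ are uniformly Lipschitz. Hence a subsequence converges in $C^1_{\rm loc}(\R^N)$ to some $U\ge0$ with $U(0)=1$ and $-\Delta U=\kappa U^{p-1}$, where $\kappa>0$ is a constant. This contradicts the theorem of Gidas and Spruck.

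Now \eqref{eq:w} is a linear equation for $w$ with the uniformly bounded potential $m^2-kw^{p-2}$. The other bounds follow from the Harnack inequality and the interior gradient estimate on $[s-2,s+2]\times\Sp$.
\end{proof}

The next proposition is the main step. Recall that $q=1+1/m$. By \eqref{eq:mp},
\[
2<q<p\qquad\text{and}\qquad qm<2.
\]

\begin{proposition}\label{p:key}
Every solution satisfies, for all $s\in\R$,
\begin{gather}
0\le m^2y(s)^2-y'(s)^2\le C\,y(s)^q,\label{eq:key}\\
\|w(s,\cdot)-y(s)\|_{L^2(\Sp)}\le C\,y(s)^{q/2}.\label{eq:ang}
\end{gather}
\end{proposition}

\begin{proof}
Take an orthonormal basis $Y_0=1,Y_1,Y_2,\dots$ of $L^2(\Sp)$ with $-\Delta_\theta Y_j=\omega_jY_j$, and put $m_j=(m^2+\omega_j)^{1/2}$. Then $m_0=m$, and $m_j>1$ for $j\ge1$ because $\omega_j\ge N-1$. In this proof $w_j(s)$ and $f_j(s)$ denote the coefficients of $w$ and of $f:=kw^{p-1}$, so that $w_0=y$. The $w_j$ are bounded and solve $-w_j''+m_j^2w_j=f_j$. Hence
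\begin{equation}\label{eq:green}
m_jw_j(s)=\frac12\int_\R e^{-m_j|s-r|}f_j(r)\,dr,\qquad
|w_j'(s)|\le\frac12\int_\R e^{-m_j|s-r|}|f_j(r)|\,dr.
\end{equation}
Since $f_0>0$, the case $j=0$ gives $|y'|\le my$. This is the first inequality in \eqref{eq:key}, and it implies
\begin{equation}\label{eq:growth}
y(r)\le e^{m|r-s|}\,y(s)\qquad\text{for all }r,s\in\R.
\end{equation}

For the second inequality we use Parseval's identity to write
\begin{equation}\label{eq:split}
m^2y^2-(y')^2=-H+\sum_{j\ge1}\big((w_j')^2-m_j^2w_j^2\big)+\frac2p\int_{\Sp}kw^p\,d\theta.
\end{equation}
By Lemma \ref{l:harnack} we have $w^p\le Cy^q$, which takes care of the last term. Next, for $s\ge0$, Proposition \ref{p:poho} and \eqref{eq:growth} give
\[
|H(s)|\le C\int_s^\infty e^{-2r}y(r)^q\,dr\le C\,y(s)^q\int_s^\infty e^{-(2-qm)(r-s)}\,dr\le C\,y(s)^q.
\]
For $s\le0$ we integrate from $-\infty$ and obtain the same bound. Finally, $f\le Cy^{q/2}$ because $p-1>q/2$. Thus \eqref{eq:green}, Minkowski's inequality and \eqref{eq:growth} yield
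\begin{align*}
\Big(\sum_{j\ge1}\big(w_j'(s)^2+m_j^2w_j(s)^2\big)\Big)^{1/2}
&\le\int_\R e^{-|s-r|}\,\|f(r,\cdot)\|_{L^2(\Sp)}\,dr\\
&\le C\,y(s)^{q/2}\int_\R e^{-(1-qm/2)|s-r|}\,dr\le C\,y(s)^{q/2}.
\end{align*}
This bounds the sum in \eqref{eq:split} by $Cy^q$, and it also proves \eqref{eq:ang}.
\end{proof}

\section{A-priori estimates}\label{s:apriori}

The even function
\[
W(s):=\Big(\frac{pm^2}2\Big)^{\frac1{p-2}}\Big(\cosh\frac{(p-2)ms}2\Big)^{-\frac2{p-2}}
\]
solves $LW=W^{p-1}$. By the classification of Chou and Chu (Theorem \ref{t:class}), its translates are the only positive $C^2$ solutions of this equation on $\Cy$ which tend to $0$ uniformly as $s\to-\infty$.

\begin{lemma}\label{l:limit}
Let $w_n$ be solutions with spherical averages $y_n$, and let $|s_n|\to\infty$. Assume that $\inf_ny_n(s_n)>0$ and that $y_n(s_n+s)\le Ce^{ms}$ for $s\le0$. Then a subsequence of $w_n(s_n+\cdot,\cdot)$ converges locally uniformly to a positive multiple of a translate of $W$.
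\end{lemma}

\begin{proof}
Since $|s_n|\to\infty$, the translated coefficients converge locally uniformly along a subsequence to a constant $\kappa>0$. By Lemma \ref{l:harnack}, along a further subsequence the translated solutions converge locally uniformly to a positive solution $U$ of $LU=\kappa U^{p-1}$ with $U\le Ce^{ms}$ for $s\le0$. Apply Theorem \ref{t:class} to $\kappa^{1/(p-2)}U$.
\end{proof}

\begin{proposition}\label{p:bump}
For every solution $w$ there is $c=c(w)\in\R$, which we call its centre, such that
\begin{equation}\label{eq:bump}
C^{-1}e^{-m|s-c|}\le w(s,\theta)\le Ce^{-m|s-c|}\qquad\text{on }\Cy.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:key} there is $\e>0$, the same for all solutions, such that $|y'|\ge my/2$ wherever $y\le\e$. So $y$ has no critical point at a height $\le\e$. As $y(\pm\infty)=0$, the set $\{y\ge\e\}$ is a nonempty compact interval $[c_-,c_+]$.

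On $(-\infty,c_-]$ we have $y'\ge my/2$, and hence $y\le\e e^{m(s-c_-)/2}$. Inserting this in \eqref{eq:key} gives
\[
m-\frac{y'}y\le Cy^{q-2}\le Ce^{(q-2)m(s-c_-)/2},
\]
and the right-hand side is integrable on $(-\infty,c_-]$. Integrating from $s$ to $c_-$, and arguing in the same way on $[c_+,\infty)$, we obtain
\begin{equation}\label{eq:tails}
y(s)\le Ce^{m(s-c_-)}\quad\text{for }s\le c_-,\qquad y(s)\le Ce^{-m(s-c_+)}\quad\text{for }s\ge c_+.
\end{equation}

We claim that $c_+-c_-\le C$. Otherwise $c_{+,n}-c_{-,n}\to\infty$ for a sequence of solutions. After passing to a subsequence and reflecting if necessary, we have $|c_{-,n}|\to\infty$. By \eqref{eq:tails}, Lemma \ref{l:limit} applies with $s_n=c_{-,n}$. The limit is at least $\e$ on $[0,\infty)$, which is impossible since $W(+\infty)=0$.

Put $c=(c_-+c_+)/2$. The claim, \eqref{eq:tails} and $y\le C$ give $y\le Ce^{-m|s-c|}$, while \eqref{eq:growth} gives $y\ge\e e^{-m|s-c|}$. Lemma \ref{l:harnack} transfers both bounds to $w$.
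\end{proof}

It remains to locate the centre. For any solution $w$, whatever its coefficient $k\in\KA$, set
\[
I(w):=\int_\Cy\hat K_s\,w^p.
\]

\begin{lemma}\label{l:sign}
There is $c_*>0$, depending only on $N,m,p,A$ and $K$, such that every solution satisfies
\[
\sgn I(w)=\begin{cases}\phantom{-}\sgn\Delta K(0)&\text{if }c(w)\le-c_*,\\ -\sgn\Delta\tilde K(0)&\text{if }c(w)\ge c_*.\end{cases}
\]
\end{lemma}

\begin{proof}
The reflection $s\mapsto-s$ exchanges $K$ and $\tilde K$ and reverses the sign of $\partial_s$, so it is enough to treat the first case. Let $w_n$ be any sequence of solutions with centres $c_n\to-\infty$. By \eqref{eq:bump} and Lemma \ref{l:limit}, a subsequence of $w_n(c_n+\cdot,\cdot)$ converges to a positive function $U(s)$ which does not depend on $\theta$. Since $\hat K_s=x\cdot\nabla K(x)$ and $\nabla K(0)=0$,
\[
e^{-2c_n}\hat K_s(c_n+s,\theta)\,w_n(c_n+s,\theta)^p\longrightarrow e^{2s}\big(D^2K(0)\theta\cdot\theta\big)\,U(s)^p.
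\]
The left-hand side is bounded in absolute value by $Ce^{2s-pm|s|}$, which is integrable because $pm>2$. By dominated convergence,
\[
e^{-2c_n}I(w_n)\longrightarrow\frac{\Delta K(0)}N\int_\R e^{2s}U(s)^p\,ds.
\]
Thus every such sequence has a subsequence along which $\sgn I(w_n)=\sgn\Delta K(0)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:comp}]
The function $w$ associated with $v$ is a solution with coefficient $k=1+t(\hat K-1)$. By \eqref{eq:poho} we have $tI(w)=0$. As $t>0$, Lemma \ref{l:sign} gives $|c(w)|<c_*$. By \eqref{eq:bump}, the function $\cosh(ms)\,w$ lies between two positive constants independent of $t$ and $v$. Then
\[
\int_\Cy\big(|\nabla w|^2+m^2w^2\big)=\int_\Cy kw^p
\]
is uniformly bounded as well, and \eqref{eq:dict} yields \eqref{eq:bound}.

To see that $u\in E$ we must check that $u(e^s\theta)=e^{-ms}w(s,\theta)$ is continuous at the origin. The function $e^{-ms}y(s)$ is bounded, and it is monotone since $y'\le my$. So it has a limit as $s\to-\infty$. The functions $w(s,\cdot)/y(s)$ are uniformly Lipschitz by Lemma \ref{l:harnack}, and they tend to $1$ in $L^2(\Sp)$ by \eqref{eq:ang}. Hence they tend to $1$ uniformly, and $u$ has a limit at $0$.
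\end{proof}

\section{Leray-Schauder degree}\label{s:deg}

We first recall the nondegeneracy of $W$, which is known from \cite{FS1}. Put
\[
\mathcal L:=L-(p-1)W^{p-2}.
\]

\begin{lemma}\label{l:nondeg}
The kernel of $\mathcal L$ in $H^1(\Cy)$ is spanned by $W'$.
\end{lemma}

\begin{proof}
On the $j$-th spherical harmonic $\mathcal L$ acts as $\mathcal L_0+\omega_j$, where $\mathcal L_0=-\partial_s^2+m^2-(p-1)W^{p-2}$. From $W''=m^2W-W^{p-1}$ and $(W')^2=m^2W^2-\frac2pW^p$ we get
\[
\mathcal L_0W'=0,\qquad \mathcal L_0W^{p/2}=-\frac{(p^2-4)m^2}4\,W^{p/2}.
\]
Being positive, $W^{p/2}$ is the ground state of $\mathcal L_0$. The conditions $p<2^*$ and $m\le\frac{N-2}2$ give $(p^2-4)m^2/4<N-1$. Hence $\mathcal L_0+\omega_j$ is positive for $j\ge1$. For $j=0$ we use that the eigenvalues of a Schr\"odinger operator on the line are simple.
\end{proof}

For $\nu>0$ let $X_\nu$ be the Banach space of all $w\in C^0(\Cy)$ with $\|w\|_\nu:=\sup e^{\nu|s|}|w|<\infty$. Fix $\mu$ with $m/(p-1)<\mu<m$ and let $\nu=(p-1)\mu$, so that $\nu>m$. For $f\in X_\nu$ let $L^{-1}f\in H^1(\Cy)$ be the weak solution of $Lw=f$. The maximum principle gives
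\[
|L^{-1}f|\le\frac{\|f\|_\nu}{2m}\int_\R e^{-m|s-r|-\nu|r|}\,dr\le C_\nu\|f\|_\nu\,e^{-m|s|},
\]
and interior estimates give a bound of the same form for the gradient. Since $\mu<m$, the Arzel\`a-Ascoli theorem shows that $L^{-1}:X_\nu\to X_\mu$ is compact.

Assume now that $\sigma:=\sgn\Delta K(0)=\sgn\Delta\tilde K(0)$, and let $\zeta(s):=\tanh s$. For $\tau\in[0,1]$ and $w\in X_\mu$ define
\begin{gather*}
\ell(w):=\frac{\int_\Cy\zeta\,w_+^p}{1+\int_\Cy w_+^p},\qquad
k_{\tau,w}:=(1-\tau)\hat K+\tau\Big(1-\frac\sigma2\,\ell(w)\,\zeta\Big),\\
T_\tau(w):=L^{-1}\big(k_{\tau,w}\,w_+^{p-1}\big).
\end{gather*}
As $p>2$, the map $w\mapsto w_+^{p-1}$ is of class $C^1$ from $X_\mu$ to $X_\nu$, and it is bounded on bounded sets. So $T_\tau$ is a compact homotopy of $C^1$ maps of $X_\mu$. Since $|\ell|<1$ and $0<\zeta'\le4e^{-2|s|}$, we have $k_{\tau,w}\in\KA$. Consequently every nonzero fixed point $w$ of $T_\tau$ is a solution, with coefficient $k_{\tau,w}$.

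\begin{theorem}\label{t:deg}
There is $R>1$ such that all nonzero fixed points of $T_\tau$, $0\le\tau\le1$, lie in $\mathcal B:=\{w\in X_\mu:\ R^{-1}<\|w\|_\mu<R\}$. Moreover
\[
\deg(Id-T_0,\mathcal B,0)=\pm1.
\]
\end{theorem}

\begin{proof}
Let $w\ne0$ be a fixed point of $T_\tau$. Identity \eqref{eq:poho} reads
\begin{equation}\label{eq:poho2}
(1-\tau)\,\sigma I(w)=\frac\tau2\,\ell(w)\int_\Cy\zeta'w^p.
\end{equation}
If $|c(w)|$ is large, then $\ell(w)$ has the sign of $c(w)$ by \eqref{eq:bump}, while $\sigma I(w)$ has the opposite sign by Lemma \ref{l:sign}. This is incompatible with \eqref{eq:poho2}. So the centres are uniformly bounded, and \eqref{eq:bump} provides $R$. By homotopy invariance it is enough to compute the degree of $Id-T_1$.

For $\tau=1$, \eqref{eq:poho2} forces $\ell(w)=0$. Then $Lw=w^{p-1}$, so $w=W(\cdot-s_0)$ for some $s_0$. The integral $\int_\R\zeta(s+s_0)W(s)^p\,ds$ is strictly increasing in $s_0$ and vanishes at $s_0=0$. Hence $W$ is the one and only nonzero fixed point of $T_1$.

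With $\psi:=\zeta W^{p-1}$ and $\gamma:=p/(2+2\int_\Cy W^p)$ we have
\[
T_1'(W)\varphi=L^{-1}\Big((p-1)W^{p-2}\varphi-\sigma\gamma\,\psi\int_\Cy\psi\varphi\Big).
\]
Suppose that $T_1'(W)\varphi=\varphi$. Then $\varphi\in H^1(\Cy)$ and $\mathcal L\varphi=-\sigma\gamma\,\psi\int_\Cy\psi\varphi$. We test this equation with $W'$. Since $\mathcal LW'=0$ and $\int_\Cy\psi W'<0$, we get $\int_\Cy\psi\varphi=0$, and so $\mathcal L\varphi=0$. By Lemma \ref{l:nondeg}, $\varphi$ is a multiple of $W'$, and $\int_\Cy\psi\varphi=0$ now gives $\varphi=0$.

Thus $1$ is not an eigenvalue of $T_1'(W)$. By the Leray-Schauder index formula \cite[\S8]{De}, the index of $W$ is $(-1)^n$, where $n$ is the total algebraic multiplicity of the eigenvalues of $T_1'(W)$ in $(1,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex}]
By Theorem \ref{t:deg}, $T_0$ has a nonzero fixed point. It is a positive solution of $Lw=\hat Kw^{p-1}$ in $H^1(\Cy)$, and so it corresponds to a positive solution of \eqref{eq:v}. The bounds \eqref{eq:bound} are those of Theorem \ref{t:comp} with $t=1$.
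\end{proof}

\begin{remark}
The exact degree is not needed above, but it is easy to read off. The operator $T_1'(W)$ is compact and self-adjoint on $H^1(\Cy)$ for the scalar product defined by $L$. Its eigenfunctions with nonzero eigenvalue lie in $X_\mu$, as one sees by applying the maximum principle repeatedly. So $n$ is the Morse index of the form $\int\varphi\,\mathcal L\varphi+\sigma\gamma(\int\psi\varphi)^2$. The modes $j\ge1$ contribute nothing. As $W'$ has exactly one zero, $\mathcal L_0$ has one negative direction among even functions, and on odd functions it is nonnegative with kernel $\R W'$. Since $\psi$ is odd and $\int\psi W'\ne0$, we get $n=1$ for $\sigma=1$ and $n=2$ for $\sigma=-1$.

If $\Delta K(0)$ and $\Delta\tilde K(0)$ have opposite signs, replace $-\sigma\ell(w)$ by the constant $\sgn\Delta K(0)$ in the definition of $k_{\tau,w}$. The centres are again bounded by \eqref{eq:poho} and Lemma \ref{l:sign}, and now $T_1$ has no nonzero fixed point. In all cases, therefore,
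\[
\deg(Id-T_0,\mathcal B,0)=-\frac{\sgn\Delta K(0)+\sgn\Delta\tilde K(0)}2,
\]
which is the value found in \cite{FS} in the space $E$ for $p>3$.
\end{remark}

\appendix
\section{}

The following theorem is due to Chou and Chu \cite{CC}. The proof is the standard moving plane argument, in the form given by Chen and Li \cite{ChenLi}.

\begin{theorem}\label{t:class}
Let $0<m\le\frac{N-2}2$ and $2<p<2^*$. If $U\in C^2(\Cy)$ is positive, solves $LU=U^{p-1}$ and tends to $0$ uniformly as $s\to-\infty$, then $U$ is a translate of $W$.
\end{theorem}

\begin{proof}
Let $h(x)=|x|^{-(N-2)/2}$ and $V(x)=h(x)\,U(-\log|x|,x/|x|)$. Then $V/h\to0$ at infinity, and in $\R^N\setminus\{0\}$
\[
-\Delta V=\Lambda|x|^{-2}V+|x|^{-\eta}V^{p-1},\qquad -\Delta h=(\Lambda+m^2)|x|^{-2}h,
\]
where $\Lambda=\frac{(N-2)^2}4-m^2\ge0$ and $\eta=2-\frac{(p-2)(N-2)}2>0$.

For $\rho>0$ let $x^\rho$ be the reflection of $x$ in the plane $\{x_1=\rho\}$, and let $z_\rho(x)=V(x^\rho)-V(x)$ on $\Sigma_\rho=\{x_1>\rho\}\setminus\{2\rho e_1\}$. The right-hand side of the equation for $V$ is convex in $V$ and strictly decreasing in $|x|$. Hence
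\begin{equation}\label{eq:mp1}
-\Delta z_\rho>|x|^{-2}\big(\Lambda+(p-1)(V/h)^{p-2}\big)z_\rho\qquad\text{in }\Sigma_\rho.
\end{equation}
At a negative local minimum of $z_\rho/h$ we have $-\Delta z_\rho\le(\Lambda+m^2)|x|^{-2}z_\rho$, and thus $(p-1)(V/h)^{p-2}>m^2$. Such points therefore lie in a ball $B_R(0)$ independent of $\rho$. Also, $z_\rho$ vanishes on the plane, and $z_\rho/h\ge-V/h\to0$ at infinity. This proves:

\smallskip
\noindent$(*)$ \emph{If $z_\rho$ is nonnegative near $2\rho e_1$ but not in all of $\Sigma_\rho$, then $z_\rho/h$ attains a negative minimum in $\Sigma_\rho\cap B_R(0)$.}
\smallskip

A positive superharmonic function on a punctured ball is bounded away from zero near the puncture. Applying this to $V$, and using $V\to0$ at infinity, we see that $z_\rho>0$ near $2\rho e_1$ for all large $\rho$. By $(*)$, $z_\rho\ge0$ for all large $\rho$. Let $\rho_0\ge0$ be the smallest number such that $z_\rho\ge0$ for all $\rho>\rho_0$, and suppose that $\rho_0>0$.

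Then $z_{\rho_0}\ge0$, and $z_{\rho_0}$ is strictly superharmonic by \eqref{eq:mp1}. So it is positive in $\Sigma_{\rho_0}$ and bounded away from zero near $2\rho_0e_1$, and by Hopf's lemma its gradient does not vanish on the plane. As $V$ is continuous near $2\rho_0e_1$, there is $r>0$ such that $z_\rho>0$ in the punctured ball $B_r(2\rho e_1)\setminus\{2\rho e_1\}$ for all $\rho$ close to $\rho_0$. By $(*)$ there are $\rho_n\uparrow\rho_0$ and negative minimum points of $z_{\rho_n}/h$ in $B_R(0)\setminus B_r(2\rho_ne_1)$. At a limit of these points $z_{\rho_0}=0$ and $\nabla z_{\rho_0}=0$, a contradiction.

Hence $\rho_0=0$. Since the direction $e_1$ is arbitrary, $V$ is radial. Thus $U=U(s)$ solves $U''=m^2U-U^{p-1}$ with $U(-\infty)=0$. It follows that $(U')^2=m^2U^2-\frac2pU^p$, and in the half plane $U>0$ this curve is the orbit of $W$.
\end{proof}

\end{document}
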